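# Schoenberg's theorems for singular kernels: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilyk and Grabner state two characterizations of singular positive definite kernels. One says that the kernels positive definite on projective spaces of all large dimensions are the power series with nonnegative coefficients. We give a short, self-contained proof of it under weaker hypotheses, without Jacobi polynomials. The other says that on a fixed space positive definiteness is equivalent to nonnegativity of the Jacobi coefficients. We show that this is false as stated, on every space, and prove a corrected version.

## 1. Introduction

### Definitions

Let $X$ be a compact connected two-point homogeneous manifold, that is, a sphere or a projective space. Let $\sigma$ be its invariant probability measure and $\theta$ its geodesic distance, scaled to have diameter $\pi$.

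A function $F\in C[-1,1)$ defines a *zonal kernel* $K(x,y)=F(\cos\theta(x,y))$. On the diagonal, $K$ equals $\lim_{t\to1}F(t)$ if this limit exists and is finite, and $+\infty$ otherwise. We call $K$ *integrable* if $\|K\|_1=\int|K(x,y)|\,d\sigma(x)$ is finite.

A finite signed measure $\mu$ is *admissible* if $\int|K(x,y)|\,d|\mu|(x)<\infty$ for every $y$. Following [BG, Definition 1], $K$ is *positive definite* if
$$E_K(\mu)=\iint K\,d\mu\,d\mu\ \ge 0$$
for every admissible $\mu$ for which the integral is defined, possibly as $\pm\infty$.

We call $K$ *weakly positive definite* if it is integrable and $E_K(\varphi\sigma)\ge0$ for all bounded real Borel functions $\varphi$. An integrable positive definite kernel is weakly positive definite, because the measures $\varphi\sigma$ are admissible.

### Previous results

For continuous kernels on spheres, Schoenberg [S] characterized positive definiteness both in a fixed dimension and in all dimensions. For projective spaces, see Gangolli [G] and Guella and Menegatto [GM], respectively. Christensen and Ressel [CR] reproved Schoenberg's all-dimensions theorem by Choquet theory. Damase and Pascoe [DP] recently gave a discrete proof of it using estimates for Krawtchouk polynomials.

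For singular kernels, Bilyk, Matzke and Nathe [BMN, Theorem 4.2] showed that nonnegative Jacobi coefficients make $\sigma$ an energy minimizer, under restrictions on the singularity. Bilyk and Grabner then stated two general characterizations.

* **Fixed dimension** [BG, Theorem 1]. An integrable kernel with $F\in C[-1,1)$ is positive definite if and only if its Jacobi coefficients are nonnegative.
* **All dimensions** [BG, Theorem 7]. Suppose that $(1-t)^sF(t)$ extends continuously to $[-1,1]$ for some $s$. Then $K$ is positive definite on $\mathbb{FP}^{d-1}$ for all $d$ large enough to ensure integrability if and only if $F(2u-1)=\sum a_nu^n$ with all $a_n\ge0$.

Their proof of the second theorem is the only one I know. It uses the Jacobi–Poisson kernel, two hypergeometric transformations, Koornwinder's integral formula, two bounds for Jacobi polynomials, and a tail estimate by Stirling's formula.

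### What is new

Fix $\mathbb F\in\{\mathbb R,\mathbb C,\mathbb H\}$. For nonzero $x,y\in\mathbb F^d$, and for the lines they span, put
$$u(x,y)=\frac{|\langle x,y\rangle|^2}{|x|^2|y|^2}=\frac{1+\cos\theta(x,y)}2 .$$

**Theorem A.** *Let $g\in C[0,1)$ satisfy $\int_0^1|g(u)|(1-u)^s\,du<\infty$ for some $s\ge0$. Let $K_d(x,y)=g(u(x,y))$ on $\mathbb{FP}^{d-1}$. The following are equivalent.*

* *(a) $K_d$ is weakly positive definite for infinitely many $d$.*
* *(b) $g(u)=\sum_{n\ge0}a_nu^n$ on $[0,1)$, with all $a_n\ge0$.*
* *(c) $K_d$ is positive definite for every $d\ge2$.*

With $g(u)=F(2u-1)$, this contains [BG, Theorem 7] at full strength, and it replaces the pointwise growth condition by integrability. The proof compares the volumes of two Euclidean balls and applies the law of large numbers. It uses neither Schoenberg's theorem nor any result of [BG].

The fixed-dimension theorem cannot be proved as stated, because its "if" direction is false.

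**Theorem B.** *On every $X$ there is an integrable zonal kernel $K\ge0$, continuous off the diagonal and tending to $+\infty$ at the diagonal, such that:*

* *all its Jacobi coefficients are strictly positive;*
* *some atomless admissible probability measure $\nu$ satisfies $E_K(\nu-\sigma)=E_K(\nu)-E_K(\sigma)<0$, with all integrals absolutely convergent.*

Since $\nu-\sigma$ is admissible and has mass zero, this refutes Theorems 1, 2 and 3 of [BG]. It also shows that positive coefficients alone do not make $\sigma$ a minimizer. The value given to $K$ on the diagonal is irrelevant here, since $\nu$ has no atoms.

The gap in [BG] is the claim that the potential $U^\mu(z)=\int K(x,z)\,d\mu(x)$ of every admissible measure is continuous. The argument needs $\int_{B(z_0,2\delta)}|K(x,z)|\,d|\mu|(x)$ to be small uniformly in $z$. Admissibility gives this only for each fixed $z$.

For the correction, put $M(t)=\sup\{|K(x,y)|:\theta(x,y)\ge t\}$ for $0\le t\le\pi$.

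**Theorem C.** *Let $F\in C[-1,1)$ define an integrable kernel $K$. The following are equivalent.*

* *(a) The Jacobi coefficients of $K$ are nonnegative.*
* *(b) $K$ is weakly positive definite.*
* *(c) $E_K(\mu)\ge0$ for every finite signed measure $\mu$ satisfying at least one of these conditions:*
  * *(i) $\mu$ is admissible, $E_K(\mu)$ is defined, and $U^\mu$ is continuous;*
  * *(ii) $\iint M(\theta)\,d|\mu|\,d|\mu|<\infty$.*

*If $M(\theta)\le C(1+|K|)$ for some constant $C$, then (a)–(c) are also equivalent to positive definiteness of $K$.*

Case (i) is what the argument of [BG] establishes. The last assertion recovers their Theorem 1 whenever $F$ is monotone near $1$. This includes the integrable Riesz and logarithmic kernels of their applications.

## 2. Proof of Theorem A

Let $k=\dim_{\mathbb R}\mathbb F$. For fixed $y$ and $\sigma$-distributed $x$, the variable $u(x,y)$ is distributed as the squared length of $k$ coordinates of a uniform unit vector in $\mathbb R^{kd}$. It therefore has the beta density
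$$w_d(u)=c_d\,u^{k/2-1}(1-u)^{k(d-1)/2-1},\qquad c_d=O(d^{k/2}).\tag{1}$$
So $K_d$ is integrable for large $d$, and **(c) implies (a)**.

### (a) implies (b)

**Step 1: removing the singularity.** *For $0<\rho<1$ and unit vectors $v_1,\dots,v_m\in\mathbb R^N$, the matrix $\big(g(\rho^2\langle v_i,v_j\rangle^2)\big)_{i,j}$ is positive semidefinite.*

Choose $\lambda>0$ with $\lambda^2/(1+\lambda^2)=\rho$. Take $d\ge N$ as in (a), and regard the $v_i$ as vectors in $\mathbb F^d$. Let $Z,Z'$ be independent uniform points of the unit ball of $\mathbb F^d$. Let $\mu_i$ be the law of the line through $\lambda v_i+Z$.

The unit ball centred at $\lambda v_i$ lies in the ball of radius $1+\lambda$ centred at $0$. A uniform point of the larger ball spans a $\sigma$-distributed line. Comparing volumes gives
$$\mu_i\le(1+\lambda)^{kd}\,\sigma.\tag{2}$$
Thus every real combination of the $\mu_i$ has bounded density. By (a), the matrix with entries
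$$\iint K_d\,d\mu_i\,d\mu_j=\mathbb E\,g(u_{ij}),\qquad u_{ij}=u(\lambda v_i+Z,\ \lambda v_j+Z'),$$
is positive semidefinite. It suffices to show that these entries tend to $g(\rho^2\langle v_i,v_j\rangle^2)$ as $d\to\infty$.

We have $\mathbb P(|Z|\le t)=t^{kd}$ for $0\le t\le1$. By symmetry, $\mathbb E|\langle Z,v\rangle|^2\le|v|^2/d$ for every fixed $v$. Hence, in probability, $|Z|$ and $|Z'|$ tend to $1$, while their inner products with each other and with the $v_i$ tend to $0$. Therefore
$$u_{ij}\to\rho^2\langle v_i,v_j\rangle^2\quad\text{in probability}.$$

Fix $0<\delta<\min\{1-\rho^2,(1+\lambda)^{-2}\}$. Since $g$ is bounded and continuous on $[0,1-\delta]$,
$$\mathbb E\big[g(u_{ij});\,u_{ij}\le1-\delta\big]\to g(\rho^2\langle v_i,v_j\rangle^2).$$
By (1), (2) and the hypothesis on $g$, the remaining part satisfies
$$\mathbb E\big[|g(u_{ij})|;\,u_{ij}>1-\delta\big]\le(1+\lambda)^{kd}\int_{1-\delta}^1|g|\,w_d\,du
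=O\Big(d^{k/2}\big((1+\lambda)^2\delta\big)^{kd/2}\Big)\to0 .$$
This proves Step 1.

**Step 2: testing on the cube.** Fix $\rho$ and put $h(t)=g(\rho^2t^2)$, a continuous function on $[-1,1]$. For $\varepsilon\in\{\pm1\}^N$ and $S\subset\{1,\dots,N\}$, write $\bar\varepsilon=\frac1N\sum_i\varepsilon_i$ and $\chi_S(\varepsilon)=\prod_{i\in S}\varepsilon_i$.

Apply Step 1 to the vectors $\varepsilon/\sqrt N$, with weights $\chi_S(\varepsilon)$. Each summand depends only on the coordinatewise product of the two sign vectors, so
$$0\le4^{-N}\sum_{\varepsilon,\eta}\chi_S(\varepsilon)\chi_S(\eta)\,h\Big(\frac{\langle\varepsilon,\eta\rangle}N\Big)=2^{-N}\sum_\varepsilon\chi_S(\varepsilon)h(\bar\varepsilon)=:c_S .$$
Expanding the product below shows that the Bernstein polynomial
$$B_N(t)=\sum_\varepsilon h(\bar\varepsilon)\prod_{i=1}^N\frac{1+t\varepsilon_i}2=\sum_Sc_S\,t^{|S|}\tag{3}$$
has nonnegative coefficients. Their sum is $B_N(1)=h(1)$.

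For $|t|\le1$, $B_N(t)$ is the expectation of $h(\bar\varepsilon)$ when the $\varepsilon_i$ are independent signs of mean $t$. By the law of large numbers, $B_N(t)\to h(t)$.

Pass to a subsequence along which, for every $n$, the coefficient of $t^n$ tends to some $b_n\in[0,h(1)]$. Dominated convergence gives $h(t)=\sum b_nt^n$ for $|t|<1$. Since $h$ is even, the odd coefficients vanish, and
$$g(u)=\sum_{n\ge0}b_{2n}\rho^{-2n}u^n\qquad(0\le u<\rho^2).$$
By uniqueness of power series, these coefficients do not depend on $\rho$. Since $\rho<1$ was arbitrary, (b) follows.

### (b) implies (c)

For a unit vector $x$, regard the matrix $P_x=xx^*$ as a vector in a real Euclidean space. Then $u(x,y)=\operatorname{Re}\operatorname{tr}(P_xP_y)=\langle P_x,P_y\rangle$. Hence, for every finite signed measure $\mu$,
$$E_{u^n}(\mu)=\Big|\int P_x^{\otimes n}\,d\mu(x)\Big|^2\ge0 .$$
In terms of the Jordan decomposition of $\mu$, this reads
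$$2\iint u^n\,d\mu_+\,d\mu_-\le E_{u^n}(\mu_+)+E_{u^n}(\mu_-).$$
Multiply by $a_n$ and sum. By monotone convergence the same inequality holds for $K_d$. So $E_{K_d}(\mu)\ge0$ whenever it is defined. ∎

*Credit.* The inequality $c_S\ge0$ is the familiar one behind Delsarte's bound for codes, and the discrete approach to Schoenberg's theorem appears in [DP]. Here the identity (3) and Bernstein's proof of the Weierstrass theorem make Krawtchouk estimates unnecessary. Khoshnevisan [K] uses the law of large numbers for Schoenberg's related theorem on radial functions.

## 3. Standard facts on a fixed space

The following facts are used only for Theorems B and C; see [G, H].

* An open ball of radius $t$ has measure $V(t)\asymp t^D$ for $0<t\le\pi$, where $D=\dim X$.
* The convolution $(K*L)(x,y)=\int K(x,z)L(z,y)\,d\sigma(z)$ of zonal kernels is invariant under isometries. It is therefore zonal, hence symmetric, and so $K*L=L*K$.
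* $L^2(\sigma)$ is the orthogonal sum of the Laplace eigenspaces $H_n$, which consist of smooth functions. The normalized Jacobi kernel $\Phi_n=P_n^{(\alpha,\beta)}(\cos\theta)/P_n^{(\alpha,\beta)}(1)$ of $X$ is a positive multiple of the reproducing kernel of $H_n$. In particular $|\Phi_n|\le1$.
* (Funk–Hecke formula.) An integrable zonal kernel $K$ defines a bounded operator on $L^2(\sigma)$. It acts on $H_n$ as the scalar $\widehat K(n)=\int K(x,y)\Phi_n(x,y)\,d\sigma(x)$, which is a positive multiple of the $n$th Jacobi coefficient.

Thus, if $\varphi_n$ is the component in $H_n$ of a bounded function $\varphi$, then
$$E_K(\varphi\sigma)=\sum_n\widehat K(n)\,\|\varphi_n\|_2^2.\tag{4}$$

## 4. Proof of Theorem B

We build an analogue of a Riesz product that is small at every nonzero distance occurring in a Cantor set. We also write zonal kernels as functions of the distance $t\in[0,\pi]$.

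**Building blocks.** Let $\mathcal P$ be the cone of continuous zonal kernels whose finite matrices are all positive semidefinite. By the Schur product theorem, $\mathcal P$ is closed under products. Its members are weakly positive definite, so by (4) their coefficients are nonnegative.

Let $0<\delta\le1$, and let $\psi\ne0$ be a continuous zonal kernel vanishing for $t\ge\delta/2$. Then $\psi*\psi$ belongs to $\mathcal P$, is positive at $0$, and vanishes for $t\ge\delta$. Its mean with respect to $\sigma$ is the square of the mean of $\psi$.

Take first $\psi\ge0$, and then $\psi$ of mean zero. After multiplying by positive constants we obtain $p_\delta,q_\delta\in\mathcal P$, both vanishing for $t\ge\delta$, such that
$$0\le p_\delta\le p_\delta(0)=1,\qquad q_\delta\text{ has mean }0,\qquad\min q_\delta=-1 .$$
The positive and negative parts of $q_\delta$ have equal integrals, so $\|q_\delta\|_1\le2V(\delta)$.

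**The product.** Start with $L_0=1$ and $\delta_1=1$. Given $L_{j-1}$ and $\delta_j$, set
$$L_j=L_{j-1}(1+q_{\delta_j}),$$
and choose $t_j\in(0,\delta_j)$ with $q_{\delta_j}(t_j)=-1$. Then $L_j\in\mathcal P$, $L_j\ge0$, $L_j(0)\ge1$ and $L_j(t_j)=0$. Choose $\delta_{j+1}>0$ so small that
$$\delta_{j+1}\le\frac{t_j}4,\qquad 2V(\delta_{j+1})\max L_j\le2^{-j},\qquad L_j(t)\le\frac14\ \text{ for }|t-t_j|\le2\delta_{j+1}.\tag{5}$$

The increment $L_{j+1}-L_j=L_jq_{\delta_{j+1}}$ lies in $\mathcal P$ and vanishes for $t\ge\delta_{j+1}$. For $j\ge1$ its $L^1$ norm is at most $2^{-j}$. So $L_j$ converges, both in $L^1$ and locally uniformly on $(0,\pi]$, to a kernel $L\ge0$. The coefficients of $L$ are nonnegative, and its mean is at least $1$.

To obtain blow-up at the diagonal and strictly positive coefficients, put
$$R=\sum_{j\ge1}p_{\delta_{j+1}},\qquad S=\sum_{n\ge0}2^{-n-1}\Phi_n,\qquad K=L+\tfrac14R+\tfrac14S .$$
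The series for $R$ is locally finite on $(0,\pi]$ and converges in $L^1$ by (5), so $R$ has nonnegative coefficients. Its terms are nonnegative and each tends to $1$ as $t\to0$, so $R(t)\to\infty$. The kernel $S$ is continuous, has strictly positive coefficients, and satisfies $0\le S\le1$ because $\Phi_0=1$.

Thus $K$ is nonnegative, integrable and continuous off the diagonal, and it tends to $+\infty$ at the diagonal. Its coefficients are strictly positive, and $E_K(\sigma)\ge1$.

**The measure.** Let $\gamma:[0,\pi]\to X$ be a minimizing geodesic of unit speed. Since $\sum t_j\le4/3$, we can define the compact set
$$\mathcal C=\Big\{\gamma\Big(\sum_{j\ge1}\omega_jt_j\Big):\omega_j\in\{0,1\}\Big\}.$$
Let $\nu$ be the probability measure on $\mathcal C$ given by independent fair digits $\omega_j$.

Suppose that two digit sequences first differ at index $j$. The distance $t$ between the corresponding points satisfies
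$$|t-t_j|\le\sum_{i>j}t_i\le2\delta_{j+1},\qquad\text{and hence}\qquad t\ge2\delta_{j+1}.$$
This has three consequences.

1. Distinct sequences give distinct points, so $\nu$ has no atoms.
2. All factors of $L$ after the $j$th equal $1$ at $t$, so $L(t)=L_j(t)\le\frac14$ by (5).
3. Two points of $\mathcal C$ at distance less than $\delta_{j+1}$ share their first $j$ digits. Hence $\int p_{\delta_{j+1}}(x,y)\,d\nu(x)\le2^{-j}$ for $y\in\mathcal C$.

It follows that
$$U^\nu(y)\le\tfrac14+\tfrac14+\tfrac14\qquad(y\in\mathcal C).$$
For $y\notin\mathcal C$, the potential is finite because $K(\cdot,y)$ is continuous on the compact set $\mathcal C$. So $\nu$ is admissible and $E_K(\nu)\le\frac34$.

Finally, $U^\sigma$ is the constant $E_K(\sigma)$. Therefore
$$E_K(\nu-\sigma)=E_K(\nu)-E_K(\sigma)\le-\tfrac14 .\qquad∎$$

## 5. Proof of Theorem C

The equivalence of (a) and (b) follows from (4). If $\varphi$ is bounded, then $U^{\varphi\sigma}$ is continuous: approximating $K$ in $L^1$ by continuous zonal kernels approximates this potential uniformly. So (c) implies (b).

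Assume (b). For $0<r\le1$, let $b_r=\mathbf 1_{\{\theta<r\}}/V(r)$, and let $A_r$ be the averaging operator with kernel $b_r$. Let $\mu_r$ be the measure with the bounded density $\int b_r(\cdot,x)\,d\mu(x)$. Then $E_K(\mu_r)\ge0$, so (c) will follow once we show that $E_K(\mu_r)\to E_K(\mu)$ as $r\to0$.

**Case (i).** Convolution is commutative, and $A_r^2U^\mu\to U^\mu$ uniformly. Hence
$$E_K(\mu_r)=E_{b_r*b_r*K}(\mu)=\int A_r^2U^\mu\,d\mu\to\int U^\mu\,d\mu=E_K(\mu).$$

**Case (ii).** We may assume that $\nu=|\mu|$ is a probability measure. Write $\mu=\xi\nu$ with $|\xi|=1$. Let $x,y$ be independent with law $\nu$. Given $x,y$, let $x_r,y_r$ be independent and uniform in $B(x,r)$ and $B(y,r)$. Then
$$E_K(\mu_r)=\mathbb E\big[\xi(x)\xi(y)K(x_r,y_r)\big].$$
Either $K$ is finite and continuous everywhere, or $M(0)=\infty$ and (ii) forces $x\ne y$ almost surely. In both cases $K(x_r,y_r)\to K(x,y)$ in probability. It remains to prove uniform integrability.

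Put $N(t)=\mathbb P(\theta(x,y)<t)$. We claim that
$$N(T)\le C_1(T/t)^DN(t)\qquad(0<t\le T),\tag{6}$$
where $C_1$, like $C_2$ below, depends only on $X$.

This is trivial for $t>\pi$. Otherwise, take a maximal $t/2$-separated set and partition $X$ into its Voronoi cells $Q_i$. Two points in one cell are at distance less than $t$. Write $i\sim j$ if $Q_i$ and $Q_j$ are at distance less than $T$. The balls of radius $t/4$ about the centres are disjoint, so each $i$ has at most $V(3T)/V(t/4)\le C_1(T/t)^D$ such neighbours. Using $2ab\le a^2+b^2$, we get
$$N(T)\le\sum_{i\sim j}\nu(Q_i)\nu(Q_j)\le C_1(T/t)^D\sum_i\nu(Q_i)^2\le C_1(T/t)^DN(t),$$
which is (6).

The event $\theta(x_r,y_r)<t$ requires $\theta(x,y)<t+2r$. Given $x,y,x_r$, its probability is at most $V(t)/V(r)$. So, by (6),
$$\mathbb P\big(\theta(x_r,y_r)<t\big)\le\min\Big\{1,\frac{V(t)}{V(r)}\Big\}\,N(t+2r)\le C_2N(t).$$
Taking limits from the right gives the same comparison for the events $\theta\le t$. Since $M$ is nonincreasing, it follows that for all $a>0$,
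$$\mathbb P\big(|K(x_r,y_r)|>a\big)\le\mathbb P\big(M(\theta(x_r,y_r))>a\big)\le C_2\,\mathbb P\big(M(\theta(x,y))>a\big).$$
By (ii), $M(\theta(x,y))$ is integrable. Hence the variables $K(x_r,y_r)$ are uniformly integrable, and (c) is proved.

**The last assertion.** Positive definiteness implies (b). Conversely, assume (c) and $M(\theta)\le C(1+|K|)$. Let $\mu$ be admissible, with $E_K(\mu)$ defined. The sets
$$X_j=\Big\{y:\int|K(x,y)|\,d|\mu|(x)\le j\Big\}$$
increase to $X$. Each restriction $\mu|_{X_j}$ satisfies (ii). Monotone convergence, applied to the positive and negative parts of the integral, gives
$$E_K(\mu)=\lim_jE_K(\mu|_{X_j})\ge0.\qquad∎$$

*Credit.* Smoothing the measure is a standard device. Convergence of the energies is usually obtained from a pointwise, $A_1$-type bound on averages of the kernel, as in [BMN] and [Sh, Lemma 3.2]. Inequality (6) takes the place of such a bound.
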